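\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\title[Undecidability of overtwisted cyclic covers]{Boundary based regions, tilings and the undecidability of overtwisted cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We encode tiling problems by boundary based regions of partial open books. We prove that no algorithm decides whether a closed tight contact 3-manifold has an overtwisted finite cyclic cover, and that the same holds for abelian, nilpotent and solvable covers.
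\end{abstract}

\maketitle

\section{Introduction}

Every closed contact 3-manifold is supported by an open book $(S,\phi)$ \cite{Gi}, and $\phi$ can be written as a word in Dehn twists. A contact 3-manifold is thus a finite object, and one may ask which of its properties can be determined from this word.

We study this question for the tightness of covering spaces. Overtwisted disks lift to all covers, but a tight contact structure may become overtwisted in a finite cover. Such a structure is called {\em virtually overtwisted}. Three lines of earlier work lead to our problem.

Gompf \cite{Gom} found Stein fillable contact structures that are virtually overtwisted. Honda's classification \cite{Ho1} shows that this is the usual behavior on lens spaces, where all covers are cyclic.

Goodman \cite{Goo}, Honda, Kazez and Mati\'c \cite{HKM1} and Wand \cite{Wa} produced overtwisted disks from arcs in the page. The last of these criteria uses a polygon whose sides lie alternately on an arc system $\Gamma$ and on $\phi(\Gamma)$. Ito and Kawamuro \cite{IK} studied such polygons under the name {\em boundary based regions}, and used them to define twist left-veering monodromies.

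Ito and Kawamuro also applied this notion to covers \cite[\S7]{IK}. They gave a condition on the monodromy of a closed braid which guarantees that a finite cyclic cover of its complement is overtwisted.

One would like a complete test, which reads the monodromy and tells whether an overtwisted cyclic cover exists. There are reasons to expect one. Tightness of a handlebody can be decided \cite{Ho2}, and so can isotopy of Legendrian links in $S^3$ \cite{DP} and strong quasipositivity of links \cite{KR}. Undecidability is more familiar in high dimensions, see \cite{Se}.

In this paper we show that there is no such test. A cover of a closed manifold is called {\em cyclic} (abelian, nilpotent, solvable) if it is connected and regular and its deck group has that property.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\em There is no algorithm which, given an open book supporting a tight contact structure, decides whether some finite cyclic cover is overtwisted. The same holds for abelian, nilpotent and solvable covers, whether or not they are required to be finite.}
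\medskip

The manifolds in the proof are all known to be tight, so the difficulty lies entirely in their covers. It can be measured by the degree.

\medskip
\noindent{\bf Corollary~\ref{cor:degree}.}
{\em Among tight open books that have an overtwisted finite cyclic cover, the least degree of such a cover is not bounded by any computable function of the open book.}
\medskip

The proof rests on a flexibility property of boundary based regions. We introduce {\em switchboards}, which are systems of equations $n(u_0)=n(u_1)+n(u_2)$ and inequalities $n(u)+n(v)\leq1$ in variables with values in $\{0,1\}$. To a switchboard $\B$ we associate a partial open book, and hence a contact handlebody $H(\B)$. The variables correspond to pieces of the page. The equations say how these pieces can be assembled into a polygon, and the inequalities say that the two ends of an arc cannot both be base corners of the polygon. A solution is a {\em tree solution} if its pieces assemble into a disk.

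\medskip
\noindent{\bf Theorem~\ref{thm:switch}.}
{\em Let $\B$ be a finite switchboard. If $\B$ has a tree solution then $H(\B)$ is overtwisted. Otherwise the contact class of $H(\B)$ is nonzero.}
\medskip

In a $\Z^2$-cover, the inequalities can compare pieces that are far apart in the polygon but adjacent in $\Z^2$. We use this to force the polygon to spell out a tiling of a rectangle. We then place the handlebody in a closed manifold whose solvable covers are all abelian. Figure~\ref{fig:dictionary} summarizes the correspondence.

\begin{figure}[h]
\begin{tabular}{|c|c|c|}\hline
{\it tiling} & {\it switchboard} & {\it page}\\ \hline
a tile at a site & room & complementary region of the arcs\\ \hline
choice of the next tile & switches & crossings of arcs\\ \hline
two tiles that do not fit & exclusion & the two ends of an arc\\ \hline
tiled rectangle & tree solution & boundary based region\\ \hline
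\end{tabular}
\caption{From tilings to overtwisted disks.}\label{fig:dictionary}
\end{figure}

The overtwisted disk in Theorem~\ref{thm:switch} is the one constructed by Goodman and Wand; the pinwheels of \cite{HKM3} are a related idea. Checking a tiling by a path that must not conflict with itself is an idea from the snake tiling problem \cite{Ka}. Proving tightness by passing to an infinite cover follows Colin \cite{Co2}.

We do not settle whether virtual overtwistedness, with arbitrary finite covers allowed, is decidable. See Question~\ref{question}.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the results that we use. Section~\ref{sec:switch} defines switchboards and their pages, and Section~\ref{sec:disks} proves Theorem~\ref{thm:switch}. In Section~\ref{sec:closed} we construct the closed manifolds, and in Section~\ref{sec:undec} we prove Theorem~\ref{thm:main}. Section~\ref{sec:var} discusses virtual looseness and arbitrary finite covers.

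\section{Preliminaries}\label{sec:prelim}

Contact structures are positive and cooriented. Floer homology has coefficients in $\Z/2$.

\subsection{Partial open books}\label{sec:pob}

Let $S$ be a compact oriented surface without closed components. Let $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$ be two systems of pairwise disjoint properly embedded arcs with $\partial a_i=\partial b_i$. They define a partial open book \cite{HKM2} whose monodromy takes $a_i$ to $b_i$.

Choose a {\em Liouville form} $\beta$ on $S$, so that $d\beta>0$ and $\beta|_{\partial S}>0$. Give $S\times[-1,1]$ the contact form $dt+\beta$. After the corners are rounded, the boundary is convex with dividing set $\partial S\times\{0\}$. The choice of $\beta$ and the length of the interval do not matter. The curve
\[
\gamma_i=(a_i\times\{1\})\cup(\partial a_i\times[-1,1])\cup(b_i\times\{-1\})
\]
meets the dividing set twice. The contact manifold $H$ of the partial open book is obtained by attaching contact 2-handles along the $\gamma_i$.

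Let $\Lambda$ be the link obtained by Legendrian realizing the $\gamma_i$ and pushing them into the interior. Let $H^+$ be the result of contact $(+1)$-surgery on $\Lambda\subset S\times[-1,1]$. Then
\begin{equation}\label{eq:handles}
H^+ \text{ is obtained from } H \text{ by attaching $m$ contact 1-handles};
\end{equation}
see \cite[\S4.2]{BS}. These constructions commute with any covering of $S$ in which the loops $a_i\cup b_i$ lift to closed loops.

\subsection{The contact class}\label{sec:EH}

A compact contact 3-manifold $Z$ with convex boundary has a contact class $EH(Z)$ in sutured Floer homology. We use the following results of Honda, Kazez and Mati\'c.

\begin{theorem}[{\cite[\S4 and Theorem 6.2]{HKM2}}]\label{thm:EH}
Suppose that $EH(Z)\neq0$, where $Z$ may be disconnected.
\begin{enumerate}
\item $Z$ is tight.
\item The result of Legendrian surgery on a link in $Z$ has nonzero contact class.
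\item If $Z$ is obtained by cutting $Z'$ along a convex surface with Legendrian boundary and $\partial$-parallel dividing set, then $EH(Z')\neq0$.
\end{enumerate}
\end{theorem}

We need two cases of (3). One is the attachment of contact 1-handles. The other is {\em stacking}, in which the top $S\times\{1\}$ of one manifold of the form $H^+$ is glued to the bottom $S\times\{-1\}$ of another. This is a sutured gluing along a surface transverse to the Reeb field. After rounding it is a convex gluing with $\partial$-parallel dividing set, see \cite[\S4]{CGHH}.

Next we recall the generator that represents $EH(H)$. For each $i$ attach to $S$ an oriented band joining small intervals about the two ends of $a_i$. Close up $a_i$ through this band. Slide both ends of $b_i$ slightly in the positive direction of $\partial S$, and close it up through the band so that it crosses the first curve once there, at a point $x_i$. This gives an admissible sutured Heegaard diagram, and $EH(H)$ is the class of $\mathbf x=\{x_1,\dots,x_m\}$ \cite{HKM2}. Two opposite quadrants at $x_i$ touch the boundary of the Heegaard surface. The other two are thin wedges leading to the ends of $a_i$.

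If $\mathbf x$ occurs in the differential of a generator $\mathbf y$, then $\mathbf y$ and $\mathbf x$ are joined by a domain $D$ with nonnegative multiplicities, which vanish in the regions touching the boundary. By Lipshitz's index formula \cite{Li},
\begin{equation}\label{eq:index}
e(D)+n_{\mathbf x}(D)+n_{\mathbf y}(D)=1.
\end{equation}
Here $e$ is the Euler measure, and $n_{\mathbf x}$ is the sum of the average multiplicities at the points of $\mathbf x$.

\subsection{Rectangle tilings}

A {\em tile} is a unit square with colored sides. One color is called {\em blank}. A finite set $\T$ of tiles {\em tiles a rectangle} if some rectangle can be filled by translates of tiles in $\T$ so that colors match along common sides, and a side is blank exactly when it lies on the boundary of the rectangle.

\begin{theorem}[see \cite{GR}]\label{thm:tiling}
No algorithm decides whether a finite set of tiles tiles a rectangle.
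\end{theorem}

This is the emptiness problem for local picture languages. It is proved by letting the rows record the successive configurations of a halting Turing machine. On the other hand, for given $n$ one can decide whether there is a tiling with $n$ rows, because this is a path problem in the finite graph of possible columns.

\section{Switchboards and boundary based regions}\label{sec:switch}

\subsection{Switchboards}

\begin{definition}[Switchboard]
A {\em switchboard} $\B$ consists of a set of {\em rooms} and two families:
\begin{itemize}
\item {\em switches}, which are triples $(u_0;u_1,u_2)$ of distinct rooms;
\item {\em exclusions}, which are pairs $(u,v)$ of rooms, where $u=v$ is allowed.
\end{itemize}
Repetitions in these families are allowed. We require that $(u_1,u_2)$ is an exclusion for every switch $(u_0;u_1,u_2)$, and that every room occurs in the two families a finite, positive number of times.
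\end{definition}

\begin{definition}[Tree solution]
A {\em solution} is a finite nonempty set $U$ of rooms whose indicator function $n$ satisfies
\[
n(u_0)=n(u_1)+n(u_2)\ \text{ for each switch},\qquad n(u)+n(v)\leq1\ \text{ for each exclusion}.
\]
The {\em graph} of $U$ has vertex set $U$. It has one edge for each switch with $u_0\in U$, joining $u_0$ to the one of $u_1,u_2$ that lies in $U$. If this graph is a tree we call $U$ a {\em tree solution}.
\end{definition}

Each component of the graph of a solution is again a solution.

\subsection{The page of a switchboard}\label{sec:page}

We construct a surface with two arc systems in four steps.

(Step 1): For a room $u$ that occurs $k$ times, take an oriented $4k$-gon, also denoted by $u$. Reading clockwise, divide its sides into $k$ consecutive {\em blocks}, one for each occurrence. Label the four sides of each block $a,b,a,b$.

The vertices between blocks are {\em private corners}. The middle vertex of a block belonging to an exclusion is a {\em shared corner}. Both kinds are called {\em base corners}. All other vertices are regarded as right angles. A vertex is {\em positive} if the clockwise reading passes there from $a$ to $b$, and {\em negative} otherwise. In particular, base corners are negative.

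(Step 2): For each switch $(u_0;u_1,u_2)$ consider its three blocks. Glue the third side of the block of $u_0$ to the third side of the block of $u_1$. Glue the second side of the block of $u_0$ to the second side of the block of $u_2$. Both gluings are chosen to give an oriented surface.

(Step 3): Add an outer collar, which narrows to a point at each base corner so that the base corners remain on the boundary. At every other vertex, prolong the sides across the collar as needed to form a transverse crossing of an $a$-line and a $b$-line.

Now one $a$-segment and one $b$-segment start at each base corner, and each runs to a {\em free end} on the boundary. At a switch, let $A_j$ be the $a$-segment starting at the first vertex of the block of $u_j$, and let $B_j$ be the $b$-segment starting at its last vertex. These six segments have the five crossings shown in Figure~\ref{fig:switch}. A block belonging to an exclusion has two crossings. Each is between a segment from the shared corner and a segment from an adjacent private corner.

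\begin{figure}[h]
\setlength{\unitlength}{1mm}
\begin{picture}(66,58)(12,-1)
\put(54,10){\line(-1,0){33}}
\put(36,28){\line(1,0){33}}
\put(54,46){\line(1,0){15}}
\thicklines
\put(63,19){\line(0,1){33}}
\put(45,37){\line(0,-1){33}}
\put(27,19){\line(0,-1){15}}
\put(54,10){\circle*{1.6}}\put(36,28){\circle*{1.6}}\put(54,46){\circle*{1.6}}
\put(63,19){\circle*{1.6}}\put(45,37){\circle*{1.6}}\put(27,19){\circle*{1.6}}
\put(15,9){$A_0$}\put(70,27){$A_2$}\put(70,45){$A_1$}
\put(61,53){$B_0$}\put(43,0){$B_1$}\put(25,0){$B_2$}
\put(51,19){$u_0$}\put(54,35){$u_1$}\put(36,17){$u_2$}
\put(42,29.5){$c$}\put(46,6.5){$p$}\put(64,24.5){$q$}
\put(64,47.5){$r_1$}\put(22.5,6.5){$r_2$}
\end{picture}
\quad
\raisebox{27mm}{\begin{tabular}{|c|c|c|}\hline
crossing & positive & negative\\
& vertex of & vertex of\\ \hline
$p=A_0\cap B_1$ & $u_0$ & $u_2$\\
$q=A_2\cap B_0$ & $u_0$ & $u_1$\\
$c=A_2\cap B_1$ & $u_1,u_2$ & $u_0$\\
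$r_1=A_1\cap B_0$ & $u_1$ & \\
$r_2=A_0\cap B_2$ & $u_2$ & \\ \hline
\end{tabular}}
\caption{A switch. Dots are base corners. The remaining blocks of each room are attached between its two dots.}\label{fig:switch}
\end{figure}

(Step 4): Pair the two shared corners of each exclusion. For each private corner take a new disk with one base corner on its boundary, and pair these two corners. In the new disk draw an $a$-segment and, to its right, a $b$-segment, running from the base corner to free ends without crossing.

For each pair of corners attach two oriented bands. One joins the free ends of their $a$-segments, and the other joins the free ends of their $b$-segments. With the cores of these bands, the segments become arcs $a_i$ and $b_i$ whose common endpoints are the paired corners.

\begin{definition}[Page of a switchboard]
A {\em page} of $\B$ is a surface $S$ obtained in this way, possibly with further bands attached away from the arcs. If $\B$ is finite and $S$ is compact, we write $H(\B)$ and $H^+(\B)$ for the manifolds of Section~\ref{sec:pob}.
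\end{definition}

The construction has the following properties.
\begin{itemize}
\item[(P1)] At both endpoints, $b_i$ lies to the right of $a_i$.
\item[(P2)] Every complementary region of the arcs, other than the rooms, contains an interval of $\partial S$.
\item[(P3)] Each $a_i$ passes once through a band that meets no other arc.
\end{itemize}
By (P3) each 2-handle cancels a 1-handle topologically. Thus $H(\B)$ is a handlebody when $S$ is connected.

\section{Overtwisted disks and tree solutions}\label{sec:disks}

\begin{theorem}\label{thm:switch}
Let $\B$ be a finite switchboard. If $\B$ has a tree solution then $H(\B)$ is overtwisted. Otherwise the contact class of $H(\B)$ is nonzero.
\end{theorem}

\begin{proof}
We first describe the union $R$ of the rooms of a solution $U$. At a switch with $u_0,u_1\in U$, the corners of $R$ are $p$ and $r_1$. At a switch with $u_0,u_2\in U$ they are $q$ and $r_2$. Hence $R$ is an embedded surface with only convex corners, and it is homotopy equivalent to the graph of $U$. Along $\partial R$, base corners alternate with positive corners.

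(Step 1): Suppose that $U$ is a tree solution, so that $R$ is a disk. Let $v_1,q_1,\dots,v_N,q_N$ be its corners in clockwise order, where the $v_i$ are the base corners. The exclusions guarantee that no two of the $v_i$ are paired. After renumbering, $v_i$ is an endpoint of $a_i$ and $b_i$, and $q_i\in a_i\cap b_{i+1}$, with indices modulo $N$. Let $w_i$ be the other endpoint of $a_i$.

The $q_i$ are the only crossings among these $2N$ arcs. Indeed, at a switch with $u_0,u_j\in U$, the arcs contain exactly the segments $A_0,B_0,A_j,B_j$, whose two crossings are corners of $R$. At the other switches they contain none of the six segments. In an exclusion block of a room in $U$, both crossings are corners of $R$. In an exclusion block of any other room, each crossing involves a segment from a private corner of that room, and this segment is not on our arcs. The same inspection shows that our arcs meet $R$ only in its sides. In the terminology of \cite{IK}, $R$ is an embedded boundary based region.

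We now follow \cite{Goo,Wa}. Identify $S$ with $S\times\{0\}$. Let $\Delta_i$ be the union of $a_i\times[0,1]$, $b_i\times[-1,0]$ and the core of the $i$-th 2-handle. It is a disk that meets $S$ exactly in its boundary $a_i\cup b_i$. These disks meet one another only at the points $q_i$, and $\Delta_i\cap R$ is the path $q_{i-1}v_iq_i$. Therefore $R\cup\Delta_1\cup\dots\cup\Delta_N$ is an embedded disk. At each $w_i$ add to it a small triangle of $S$ between $a_i$ and $b_i$. We obtain a disk $E$ bounded by a simple closed curve $L$ in the interior of $S$.

Orient $L$ so that it runs along $a_i$ from $q_i$ towards $w_i$, and then along $b_i$ back to $q_{i-1}$. By (P1) it turns left near $w_i$, and the small triangle is on its right. At $q_i$ it turns left around the quadrant opposite to $R$, so $R$ is also on its right. Consequently the push-off of $L$ to the left in $S$ is disjoint from $E$. Thus $E$ and $S$ give $L$ the same framing.

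The curve $L$ passes through the bands of (P3), so each component of $S\setminus L$ meets $\partial S$. By the Legendrian realization principle \cite{Ho1}, $L$ is isotopic to a Legendrian knot whose contact framing is the page framing. This is an unknot with $tb=0$, so $H(\B)$ is overtwisted.

(Step 2): Suppose that the contact class vanishes. Then $\mathbf x$ occurs in the differential of some generator $\mathbf y\ne\mathbf x$. Let $D$ be a domain as in Section~\ref{sec:EH}. By (P1), sliding the ends of the $b_i$ creates no crossings, and each base corner of a room is prolonged by a wedge to a point $x_i$. By (P2), $D$ is a combination of these prolonged rooms, with multiplicities $n(u)\geq0$.

At each intersection point of the diagram, call a quadrant positive or negative by the rule of Section~\ref{sec:page}. Let $\delta$ be the sum of the multiplicities of the two positive quadrants minus that of the two negative ones. Since $D$ joins $\mathbf y$ and $\mathbf x$, we have $\delta=\pm(1_{\mathbf y}-1_{\mathbf x})$ with one global sign. The wedges are negative quadrants, so $\delta(x_i)\leq0$ for all $i$. Hence
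\[
\delta=1_{\mathbf y}-1_{\mathbf x}.
\]
At the points $x_i$ this gives $n(u)\leq1$ for every room and $n(u)+n(v)\leq1$ for every exclusion. At the crossings $p,q,c$ of a switch, the inequality $\delta\geq0$ gives
\[
n(u_0)\geq n(u_2),\qquad n(u_0)\geq n(u_1),\qquad n(u_1)+n(u_2)\geq n(u_0).
\]
As $(u_1,u_2)$ is an exclusion, we get $n(u_0)=n(u_1)+n(u_2)$. So $n$ is the indicator function of a solution $U$.

It follows that $D$ is an embedded surface with convex corners, say $2N$ of them. These are the points of $\mathbf x\setminus\mathbf y$ and $\mathbf y\setminus\mathbf x$, and $D$ vanishes near $\mathbf x\cap\mathbf y$. Formula \eqref{eq:index} reads
\[
1=\Bigl(\chi(D)-\frac N2\Bigr)+\frac N4+\frac N4=\chi(D).
\]
The graph of $U$ therefore has Euler characteristic $1$, and one of its components is a tree. This component is a tree solution.
\end{proof}

\begin{example}
Let $\B$ have one room $u$ and one exclusion $(u,u)$. There is no solution, so $H(\B)$ is tight. A double cover has rooms $u,u'$ and exclusions $(u,u')$, $(u',u)$. It has the tree solution $\{u\}$, so it is overtwisted.
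\end{example}

\section{Application to covers of closed contact manifolds}\label{sec:closed}

Fix a finite set $\T$ of tiles. Let $e_1,e_2$ be the standard basis of $\Z^2$.

\subsection{The switchboard of a tile set}

An equation $n(u)=n(u_1)+\dots+n(u_k)$ can be imposed in a switchboard as follows. Put $w_0=u$ and add auxiliary rooms $w_1,\dots,w_k$. For $1\leq j\leq k$ add the switch $(w_{j-1};u_j,w_j)$ and the exclusion $(u_j,w_j)$. Finally add the exclusion $(w_k,w_k)$. In the graph of a solution containing $u$, these switches contribute a path from $u$ to the unique $u_j$ in the solution. If the solution does not contain $u$, it contains none of the $u_j$ or $w_j$.

Say that two tiles at adjacent sites of $\Z^2$ {\em fit} if they give their common side the same non-blank color, and they agree on which of the two perpendicular sides are blank. Adjacent tiles in a rectangle tiling always fit.

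Let $\B$ have rooms $(s,\tau)$, $h_s$ and $v_s$ for $s\in\Z^2$ and $\tau\in\T$. Add an exclusion for every two tiles at adjacent sites that do not fit. Impose the equations
\begin{align*}
n(h_s)&=\sum_{\text{east side not blank}}n(s,\tau)=\sum_{\text{west side not blank}}n(s+e_1,\tau),\\
n(v_s)&=\sum_{\substack{\text{west side blank}\\ \text{north side not blank}}}n(s,\tau)=\sum_{\substack{\text{west side blank}\\ \text{south side not blank}}}n(s+e_2,\tau),
\end{align*}
where the sums are over $\tau$. We do this equivariantly. Then $\Z^2$ acts freely on $\B$ with finite quotient, and $\B/G$ is a switchboard for every subgroup $G\subset\Z^2$.

\begin{lemma}\label{lem:tiles}\hfill
\begin{enumerate}
\item If $G\subset G'$, every tree solution of $\B/G'$ lifts to a tree solution of $\B/G$.
\item $\B$ has a tree solution if and only if $\T$ tiles a rectangle.
\item If $k\geq1$ and $\B/\langle ke_2\rangle$ has a tree solution, then $\T$ tiles a rectangle with fewer than $k$ rows.
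\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection is bijective on the occurrences of each room. So we can lift one vertex of the tree, and then lift the edges one after another. Every switch containing a lifted room is a lifted edge, and its third room projects outside the solution. Hence the switch equations hold. A violated exclusion would project to a violated exclusion.

(2) Given a rectangle tiling, take the rooms of its tiles. Add the rooms $h_s$ between neighbors in each row, the rooms $v_s$ between neighbors in the left column, and the auxiliary rooms that these determine. This is a solution whose graph is a subdivided comb.

Conversely, a tree solution contains a tile. The equations for $h_s$ continue it uniquely to a finite row, which begins with a blank west side and ends with a blank east side. Only the first tile of a row takes part in the equations for $v_s$. These continue it uniquely to a finite column, which begins with a blank south side and ends with a blank north side. As the solution is connected, its tiles form one such column together with one row for each tile of the column.

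Adjacent tiles fit. Vertical neighbors agree on whether the east side is blank, so all rows have the same length. Horizontal neighbors agree on whether the north and south sides are blank, so the top and the bottom are blank throughout. We have a rectangle tiling.

(3) By (1) and (2) the solution lifts to a rectangle tiling. Suppose that it has at least $k$ rows. Modulo $ke_2$, the $k$-th tile of the left column lies directly below the first. The south side of the first tile is blank, so the two do not fit. This violates an exclusion of $\B/\langle ke_2\rangle$.
\end{proof}

\subsection{The closed manifold}

Construct a page $\widetilde S$ of $\B$ equivariantly, and let $S=\widetilde S/\Z^2$. Attach orbits of further bands so that $S$ and $\partial S$ are connected. The cover $\widetilde S\to S$ is classified by two classes $\rho_1,\rho_2\in H^1(S)=H^1(S,\partial S)$. Boundary connected sum with a one-holed torus, over which we may extend the cover as we like, can change $\langle\rho_1\cup\rho_2,[S]\rangle$ by $\pm1$. So we may assume that
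\begin{equation}\label{eq:cup}
\langle\rho_1\cup\rho_2,[S]\rangle=0.
\end{equation}
Since $\partial S$ is null-homologous, $\partial\widetilde S$ consists of circles indexed by $\Z^2$.

On $T^3=\R^3/\Z^3$ take a contact form $\alpha=f(z)\,dx+g(z)\,dy$, where $f,g$ are 1-periodic, $gf'-fg'>0$, and $(f,g)=(1,-z)$ near $z=0$. Let $D_0$ be a small round disk about the origin of the $(y,z)$-torus. Near $S^1\times D_0$ we have
\[
\alpha=dx'+\tfrac12(y\,dz-z\,dy),\qquad x'=x-\tfrac12yz.
\]
Identify collars of $\partial S$ and $\partial D_0$, and choose a Liouville form $\beta$ on $S$ equal to $\frac12(y\,dz-z\,dy)$ on the collar. Replace $S^1\times D_0$ by $(S^1\times S,\,dx'+\beta)$. This gives a closed contact manifold $Y_0$.

The manifold $Y_0$ has a connected $\Z^3$-cover $\widehat Y_0$. It is obtained from $\R^3$ by removing the lifts of $S^1\times D_0$, which are indexed by $\Z^2$, and gluing in $\R\times\widetilde S$ equivariantly. Here $e_1$ and $e_2$ act on $\R^3$ by translating $y$ and $z$. By \eqref{eq:cup} the classifying map $Y_0\to T^3$ has degree one.

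Place the link $\Lambda$ of Section~\ref{sec:pob} in the layer $[-\frac14,\frac14]\times S$. Let $Y_1$ be the result of contact $(+1)$-surgery on it. By \eqref{eq:handles}, $Y_1$ contains the handlebody $H=H(\B/\Z^2)$. The components of $\Lambda$ lift to closed curves, so the classifying map extends over the trace of the surgery. We obtain a connected $\Z^3$-cover $\widehat Y_1$, again classified by a map of degree one.

\begin{lemma}\label{lem:perfect}
There is a Legendrian link $\Lambda'\subset Y_1\setminus H$, whose components lift to closed curves in $\widehat Y_1$, with the following property. If $Y$ is the result of Legendrian surgery on $\Lambda'$ and $\widehat Y$ is the induced $\Z^3$-cover, then $H_1(\widehat Y)=0$.
\end{lemma}

\begin{proof}
We first find a framed link $J$, whose components lift, on which surgery gives $T^3$. This is a standard argument, compare \cite{CGO}. Since $\Omega_3(T^3)=H_3(T^3)$, there is a connected bordism over $T^3$ from $Y_1$ to $T^3$. Give it a handle decomposition without 0- and 4-handles.

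The map $\pi_1(Y_1)\to\Z^3$ is onto. So for each 1-handle there is a circle which runs once over it, closes up in $Y_1$, and maps trivially to $\Z^3$. Surgery on this circle replaces the 1-handle by a 2-handle, and the map to $T^3$ extends. Working from the other end we remove the 3-handles in the same way. The attaching link of the 2-handles is $J$. Surgery on its preimage turns $\widehat Y_1$ into $\R^3$.

As $H$ is a neighborhood of a graph, we may isotope $J$ off $H$ and make it Legendrian. A local connected sum with a right-handed trefoil of $tb=1$ raises the contact framing by two, and a stabilization lowers it by one. By these operations we obtain a link $\Lambda'$ whose contact framing exceeds the prescribed framing by one.

In the surgered manifold, tying a local knot replaces a tubular neighborhood of a meridian of $J$ by a knot exterior. These meridians lift to closed curves. Thus $\widehat Y$ is obtained from $\R^3$ by replacing a locally finite family of solid tori by homology solid tori, with the same null-homologous boundary slopes. By the Mayer--Vietoris sequence, $H_1(\widehat Y)=0$.
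\end{proof}

\subsection{Tightness of the covers}

\begin{proposition}\label{prop:tight}
Let $G=\langle ke_2\rangle$ with $k\geq0$. If $\B/G$ has no tree solution then $\widehat Y/G$ is tight.
\end{proposition}

\begin{proof}
We show that every compact subset $K$ of $\widehat Y_1/G$ embeds in a compact contact manifold $Z$ with $EH(Z)\neq0$. This suffices. Indeed, a compact subset of $\widehat Y/G$ lies in the result of Legendrian surgery on finitely many lifts of components of $\Lambda'$ inside some such $K$. It is then tight by Theorem~\ref{thm:EH}(1) and (2).

(Step 1): We straighten the Reeb flow on $\R^3/G$. Put
\[
t=xf(z)+yg(z),\qquad p=xf'(z)+yg'(z).
\]
Then $(t,p,z)$ are global coordinates and $\alpha=dt-p\,dz$. So $\R^3/G=\R\times P$, where $P$ is the $(p,z)$-plane if $k=0$ and a cylinder if $k>0$. Near integer values of $z$ we have $p=-y$. Hence the removed tubes are the products of $\R$ with small disks about the lattice points of $P$. Near each tube, the lifted coordinate $x'$ differs from $t$ by a function on $P$.

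Let $l$ be a large integer. If $k>0$, let $Q\subset P$ be the annulus $|p|\leq l+\frac12$. If $k=0$, let $Q$ be the square $|p|,|z|\leq l+\frac12$ with rounded corners. Add to $t$ a function on $Q$, so that the new coordinate $t'$ equals $x'$ near the tubes. Near $\partial Q$ take $t'=t$ if $k>0$, and $t'=t-\frac12pz$ if $k=0$.

Then $\alpha=dt'+\lambda$ for a 1-form $\lambda$ on $Q$ with $d\lambda=dz\wedge dp$. Near $\partial Q$ it equals $-p\,dz$ or $\frac12(z\,dp-p\,dz)$ respectively, so it is a Liouville form. Let $Q^\circ$ be $Q$ with the small disks removed. We choose $l$ so that the part of $K$ outside the tubes lies in $\R\times Q^\circ$.

(Step 2): The rest of $K$ lies in $\R\times(\widetilde S/G)$, surgered along the preimage of $\Lambda$. Choose a subgroup $G'\supset G$ of finite index in $\Z^2$ such that this part of $K$, together with the boundary cylinders adjacent to $\R\times Q^\circ$, embeds in the quotient by $G'$. This is possible because $\Z^2/G$ is residually finite.

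Let $S'=\widetilde S/G'$, which is a page of the finite switchboard $\B/G'$. Glue the inner boundary circles of $Q^\circ$ to the corresponding circles of $\partial S'$. We obtain a compact surface $F=S'\cup Q^\circ$, on which $\beta$ and $\lambda$ combine to a Liouville form. For large $m$ the set $K$ embeds in the manifold $Z$ obtained from
\[
[-m-\tfrac12,\,m+\tfrac12]\times F
\]
by contact $(+1)$-surgery on the preimage of $\Lambda$ in each of the $2m+1$ layers.

(Step 3): By Lemma~\ref{lem:tiles}(1), $\B/G'$ has no tree solution. Theorem~\ref{thm:switch}, \eqref{eq:handles} and Theorem~\ref{thm:EH}(3) give $EH(H^+(\B/G'))\neq0$. The part $Z'$ of $Z$ over $S'$ is a stack of $2m+1$ copies of $H^+(\B/G')$. Hence $EH(Z')\neq0$, again by Theorem~\ref{thm:EH}(3).

The surface $F$ is obtained from $S'$ by attaching 1-handles. The Liouville forms on $F$ that extend $\beta$ form a convex set, and deforming the form within this set does not change the contact class of $Z$. So we may take the handles to be Weinstein handles. Then $Z$ is obtained from $Z'$ by attaching contact 1-handles, and $EH(Z)\neq0$.
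\end{proof}

\begin{theorem}\label{thm:Y}
The closed contact manifold $Y$ is tight, $H_1(Y)=\Z^3$, and the following are equivalent.
\begin{enumerate}
\item $\T$ tiles a rectangle.
\item For every sufficiently large $d$, $Y$ has an overtwisted cyclic cover of degree $d$.
\item Some solvable cover of $Y$, finite or infinite, is overtwisted.
\end{enumerate}
Moreover, if a solvable cover of finite degree $d$ is overtwisted, then $\T$ tiles a rectangle with fewer than $d$ rows.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perfect} the group $\pi_1(\widehat Y)$ is perfect. It therefore maps trivially to every solvable group. So $H_1(Y)=\Z^3$, and every solvable cover of $Y$ is a quotient of $\widehat Y$.

(1)$\Rightarrow$(2): By Lemma~\ref{lem:tiles}(2), $\B$ has a tree solution. For large $l$ it projects to a tree solution of $\B/(l\Z)^2$. By Theorem~\ref{thm:switch} the corresponding cover of $H$ contains an overtwisted disk. Since $\Lambda'$ misses $H$, this disk lifts to an overtwisted disk $E\subset\widehat Y$.

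Only finitely many nonzero elements of $\Z^3$ fail to move $E$ off itself. Choose a surjection $\Z^3\to\Z$ that vanishes on none of them. For all large $d$ its reduction modulo $d$ has the same property. Then $E$ embeds in the associated cyclic cover of degree $d$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1): The overtwisted disk lifts to $\widehat Y$. Apply Proposition~\ref{prop:tight} with $k=0$, and then Lemma~\ref{lem:tiles}(2).

Finally, a subgroup of index $d$ in $\Z^3$ contains $de_2$. So if a solvable cover of degree $d$ is overtwisted, then so is $\widehat Y/\langle de_2\rangle$. Proposition~\ref{prop:tight} and Lemma~\ref{lem:tiles}(3) give a tiling with fewer than $d$ rows. This is impossible for $d=1$, so $Y$ is tight.
\end{proof}

\section{Undecidability}\label{sec:undec}

\begin{lemma}\label{lem:effective}
There is an algorithm which takes $\T$ to an open book supporting a contact manifold $Y$ as in Theorem~\ref{thm:Y}.
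\end{lemma}

\begin{proof}
The surface $S$, its arcs and its cover are finite data computed from $\T$. To find $J$, enumerate the framed links in $Y_1\setminus H$ whose components lift. In parallel, search for a sequence of Pachner moves from each surgered manifold to $T^3$. The search terminates by the proof of Lemma~\ref{lem:perfect}. Any link found will do, since a connected $\Z^3$-cover of $T^3$ is $\R^3$.

The remaining steps are explicit formulas, Legendrian realization and approximation, and contact surgery, all of which are constructive. So we obtain $Y$ as a submanifold of a Euclidean space with a contact form $\alpha_Y$, both computable with their derivatives to any precision. The Thurston--Winkelnkemper construction gives the same kind of description of a contact manifold $(M,\alpha_M)$ for each open book.

Enumerate all open books, together with all maps $\psi:Y\to M$ given by a rational polynomial map followed by the projection of a tubular neighborhood. Search for a pair such that $\psi$ is an orientation-preserving diffeomorphism and all forms on the segment from $\alpha_Y$ to $\psi^*\alpha_M$ are contact. These are open conditions on a compact manifold, and they can be verified with finite precision when they hold.

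By Gray's theorem they imply that the open book supports $Y$. Conversely, some open book supports $Y$. The conditions then hold for a coorientation-preserving contactomorphism, and hence for every sufficiently $C^2$-close map. So the search terminates.
\end{proof}

\begin{theorem}\label{thm:main}
There is no algorithm which, given an open book supporting a tight contact structure, decides whether some finite cyclic cover is overtwisted. The same holds for abelian, nilpotent and solvable covers, whether or not they are required to be finite.
\end{theorem}

\begin{proof}
Each of these classes contains the finite cyclic covers and is contained in the solvable covers. Apply such an algorithm to the open book of Lemma~\ref{lem:effective}. By Theorem~\ref{thm:Y} it decides whether $\T$ tiles a rectangle, contradicting Theorem~\ref{thm:tiling}.
\end{proof}

\begin{corollary}\label{cor:degree}
Among tight open books that have an overtwisted finite cyclic cover, the least degree of such a cover is not bounded by any computable function of the open book.
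\end{corollary}

\begin{proof}
Suppose that there is such a function, and let $d$ be its value on the open book of Lemma~\ref{lem:effective}. By Theorem~\ref{thm:Y}, if $\T$ tiles a rectangle then it tiles one with fewer than $d$ rows. This can be decided, contradicting Theorem~\ref{thm:tiling}.
\end{proof}

\section{Variations: virtual looseness and arbitrary finite covers}\label{sec:var}

A transverse link is {\em virtually loose} if its complement has an overtwisted finite cover \cite{IK}. Theorem~\ref{thm:Y} applies to the cyclic version of this property.

\begin{corollary}
No algorithm decides whether the complement of a transverse knot in a closed tight contact 3-manifold has an overtwisted finite cyclic cover.
\end{corollary}

\begin{proof}
Let $O$ be the standard transverse unknot in a Darboux ball of $Y\setminus H$. Then $Y\setminus O=Y\#(S^3\setminus O)$, and all covers of $S^3\setminus O$ are tight. If $\T$ tiles a rectangle, the disks found in Theorem~\ref{thm:Y} miss the preimage of $O$. Otherwise, every finite cyclic cover of $Y\setminus O$ is obtained from tight manifolds by connected sums, possibly of a manifold with itself. Such sums are tight by Colin's theorem \cite{Co1}.
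\end{proof}

For arbitrary finite covers, the existence of a {\em tight} cover is also undecidable. This is much easier, and follows by combining two known results.

\begin{proposition}
No algorithm decides whether a Stein fillable contact 3-manifold has a connected tight cover of finite degree greater than one.
\end{proposition}

\begin{proof}
Given a finite presentation of a group $G$, build a Stein domain $X$ with a 1-handle for each generator and a 2-handle for each relator. Choose every attaching knot to be stabilized both positively and negatively. The meridians of these knots normally generate the kernel of the surjection $\pi_1(\partial X)\to\pi_1(X)=G$.

By \cite[Proposition 5.1]{Gom}, a cover of $\partial X$ is overtwisted if some conjugate of one of these meridians fails to lift. Every other finite cover extends over $X$, so it is Stein fillable and hence tight. Thus the required cover exists exactly when $G$ has a proper subgroup of finite index. Bridson and Wilton \cite{BW} proved that this is undecidable.
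\end{proof}

Our method does not control covers of $Y$ that unwrap $H$ further than the $\Z^2$-cover does, because the exclusions then no longer compare neighboring tiles. It also needs two independent directions, so it does not apply to a single tower of cyclic covers. This leaves the following.

\begin{question}\label{question}
Is virtual overtwistedness decidable? Is it decidable whether a transverse link becomes loose in one of the standard cyclic branched covers of \cite[\S7]{IK}?
\end{question}

\end{document}
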